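\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cantor}{2^{\omega}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tb}{\mathrm{tb}}

\title{Sums of non-null sets and Turing independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study algebraic sums of sets of positive outer measure in the Cantor space. We construct a computable map $\Phi$ and a model of ZFC in which, for all non-null $X$ and $Y$, the image $\Phi[X+Y]$ contains a finite modification of every real. In this model every real is computable from two members of any given non-null set, so every Turing independent set is null. This answers a question of Kumar and Shelah from \cite{KS}. In the same model every proper Turing ideal is null, and there is one $F_\sigma$ null set $E$ such that $X+E$ has full measure for every non-null $X$. The map $\Phi$ adapts a construction of Cie\'slak from \cite{Cie}.
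\end{abstract}
\maketitle

\section{Introduction}

We regard $\Cantor$ as a group under coordinatewise addition modulo $2$, with its Haar measure $\mu$. The null ideal is $\Null$, and $\E$ consists of the subsets of $F_\sigma$ null sets. A set is \emph{non-null} if its outer measure is positive; it need not be measurable. We write $x=^*y$ if $x$ and $y$ differ in finitely many places, and $x\oplus y$ for the Turing join. Note that $x+y\leq_T x\oplus y$. Our subject is the possible size of the following sets.

\begin{definition}
A set $X\subseteq\Cantor$ is called
\begin{itemize}
\item[--] \emph{$n$-Turing independent} if no member of $X$ is computable from the join of at most $n$ other members of $X$,
\item[--] \emph{Turing independent} if it is $n$-Turing independent for every $n$.
\end{itemize}
\end{definition}

Sacks constructed a Turing independent set of size $\cc$ (see \cite{Sacks}). A Turing independent set contains no two reals that are equal modulo finite. Hence it is null if it is measurable, and meager if it has the Baire property. Without regularity assumptions, antichains can be large in measure.

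\begin{theorem}[Yu; \cite{Yu}]\label{Yu}
There is a non-null $1$-Turing independent set.
\end{theorem}

For category, full independence can be achieved.

\begin{theorem}[Kumar, Shelah; \cite{KS}]\label{KScat}
There is a non-meager Turing independent set.
\end{theorem}

A related theorem of Medini, Repov\v{s} and Zdomskyy \cite{MRZ} gives a non-meager free set for any countable family of meager relations. All of these are theorems of ZFC. A non-null Turing independent set is easy to build under the Continuum Hypothesis, and Kumar and Shelah asked whether an extra hypothesis is needed.

\begin{question}[Kumar, Shelah; \cite{KS}]\label{KSq}
Does ZFC prove that there is a non-null Turing independent set?
\end{question}

The closest earlier result known to us concerns the subsets of one specially constructed set.

\begin{theorem}[Kumar, Shelah; \cite{KS}]\label{KSmeas}
Relative to a large cardinal, it is consistent that some non-null set has no non-null $2$-Turing independent subset.
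\end{theorem}

We approach Question \ref{KSq} through algebraic sums. By a theorem of H.~Friedman (see \cite{Burke} and \cite{RS}), in the Cohen model the sum of two non-null sets is non-meager, so it meets every dense $G_\delta$ set. To code a prescribed real into $x+y$, we will control almost all blocks of its digits, rather than infinitely many. This leads from $G_\delta$ null sets to the ideal $\E$.

The idea for a suitable set comes from Cie\'slak's work on translations of closed measure zero sets \cite[Lemma 4.2 and Claim 4.3]{Cie}. His construction has two features:
\begin{itemize}
\item[--] an initial part of a real selects which later coordinates are tested, and different initial parts select disjoint sets of coordinates, so the tests are probabilistically independent,
\item[--] the test looks for a block of zeros, so any short list of strings can be made to pass it by a single translation.
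\end{itemize}
In \cite{Cie} these features are used to estimate the transitive covering number of $\E$. We combine them with a concentration inequality of Talagrand to show that a random translation is compatible with a condition in a countable support iteration. The result is as follows.

\begin{theorem}\label{main}
There is a computable map $\Phi:\Cantor\to\Cantor$ with the following properties, where $E_z=\{w\in\Cantor:\Phi(w)=^*z\}$.
\begin{itemize}
\item[--] The set $E=E_{\mathbf 0}$, for the constant sequence $\mathbf 0$, belongs to $\E$.
\item[--] If ZFC is consistent, then so is ZFC together with the statement
\[
X+E_z\text{ has full measure for every non-null }X\subseteq\Cantor\text{ and every }z\in\Cantor.\tag{$*$}
\]
\end{itemize}
\end{theorem}

Under $(*)$ every $2$-Turing independent set is null. So Question \ref{KSq} has a negative answer. Moreover, the conclusion of Theorem \ref{KSmeas} can hold for \emph{all} non-null sets at once, and no large cardinal is required. By Theorems \ref{Yu} and \ref{KScat}, one can replace neither $2$ by $1$ nor measure by category.

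The remaining sections have the following content.
\begin{itemize}
\item[--] In Section \ref{SecComb} we define $\Phi$ and prove the finite probabilistic lemmas.
\item[--] In Section \ref{SecForcing} we introduce a tree forcing and describe a dense set of conditions in its iteration.
\item[--] In Section \ref{SecMain} we prove Theorem \ref{main} and derive its consequences.
\end{itemize}

\subsection{Concentration of measure and iterated forcing}
The proof of Theorem \ref{main} relies only on the three results quoted here. The first is the inequality of ``control by two points''.

\begin{theorem}[Talagrand; {\cite[Theorem 3.1.1]{Tal}}]\label{Tal}
Let $A$ and $\Lambda$ be finite sets, let $\Pr$ be the uniform probability on $\Lambda^A$, and let $\emptyset\neq\mathcal S\subseteq\Lambda^A$. For $h\in\Lambda^A$ put
\[
f(h)=\min_{h',h''\in\mathcal S}\bigl|\{a\in A:h(a)\notin\{h'(a),h''(a)\}\}\bigr|.
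\]
Then $\Pr(f\geq d)\leq 2^{-d}\Pr(\mathcal S)^{-2}$ for every $d\in\omega$.
\end{theorem}

Let $\langle\PP_\alpha:\alpha\leq\omega_2\rangle$ be the countable support iteration of a definable forcing $\QQ$ of size $\cc$ which satisfies Axiom A with orders $\leq_e$, $e\in\omega$. We write $V_\alpha$ for the extension of $V$ by $\PP_\alpha$. For a finite $F\subseteq\omega_2$, the relation $q\leq_{F,e}p$ means that $q\leq p$ and $q|_\alpha\Vdash q(\alpha)\leq_e p(\alpha)$ for all $\alpha\in F$.

\begin{proposition}[Baumgartner; {\cite[Section 7]{Bau}}]\label{fusion}
Suppose that $p_{e+1}\leq_{F_e,e}p_e$ for all $e$, the finite sets $F_e$ increase, and $S=\bigcup_eF_e$ contains the support of each $p_e$. Then there is a condition $q$ with support contained in $S$ such that $q\leq_{F_e,e}p_e$ for all $e$.
\end{proposition}

\begin{proposition}[see \cite{Bau}, \cite{BJ}, \cite{BlSh}]\label{iteration}
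Assume CH in $V$. Then:
\begin{enumerate}
\item $\PP_{\omega_2}$ preserves cardinals, and CH holds in $V_\alpha$ for $\alpha<\omega_2$;
\item if $\alpha\leq\omega_2$ has uncountable cofinality, every real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$;
\item for $\alpha<\omega_2$, the model $V_{\omega_2}$ is a generic extension of $V_\alpha$ by $\PP_{\omega_2}$ as defined in $V_\alpha$;
\item for every set of reals $X\in V_{\omega_2}$ there is a club $C\subseteq\omega_2$ such that $X\cap V_\alpha\in V_\alpha$ for all $\alpha\in C$ of cofinality $\omega_1$.
\end{enumerate}
\end{proposition}

\section{Combinatorics of random tables}\label{SecComb}

\subsection{The map $\Phi$}
By recursion on $n$ define the numbers
\begin{gather*}
M_n=\prod_{i<n}|\Sigma_i|^{n},\qquad R_n=2^{M_n^2},\qquad d_n=M_n^2+2M_n+2n,\\
L_n=(2R_n+1)^{M_n},\qquad D_n=R_nd_n\prod_{i\leq n}L_i,
\end{gather*}
and the following finite sets:
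\begin{itemize}
\item[--] $A_n$ is the group of binary strings of length $n+(D_n)^n$,
\item[--] $\Sigma_n$ is the family of subsets of $A_n$ of size at most $(D_n)^n$,
\item[--] $\Lambda_n$ is the additive group of $M_n\times M_n$ matrices over $\mathbb Z_2$.
\end{itemize}
Thus $M_0=1$ and $|\Lambda_n|=R_n$. Every member of $\Sigma_n$ is a proper subset of $A_n$ of size at most $2^{-n}|A_n|$. For $\lambda\in\Lambda_n$ let $c_n(\lambda)=0$ if $\lambda$ has a zero row, and $c_n(\lambda)=1$ otherwise. The case $i=0$ of the next lemma is the observation behind \cite[Claim 4.3(d)]{Cie}.

\begin{lemma}\label{universal}
For all $v_1,\dots,v_{M_n}\in\Lambda_n$ and $i\in2$ there is $\lambda\in\Lambda_n$ such that $c_n(\lambda+v_r)=i$ for every $r$.
\end{lemma}
\begin{proof}
For $i=0$, let the $r$-th row of $\lambda$ be the $r$-th row of $v_r$. For $i=1$, let the $r$-th row of $\lambda$ differ from the $r$-th rows of all the given matrices. This is possible since $2^{M_n}>M_n$.
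\end{proof}

Partition $\omega$ into consecutive intervals $I_n$ whose lengths allow us to identify the group $2^{I_n}$ with $A_n\times\Lambda_n^{A_n}$, by listing bits in lexicographic order. For $w\in\Cantor$ write $w|_{I_n}=(\ad_n(w),\tb_n(w))$. We think of $\ad_n(w)\in A_n$ as an \emph{address} and of $\tb_n(w):A_n\to\Lambda_n$ as a \emph{table}.

\begin{definition}
For $w\in\Cantor$ and $n\in\omega$ let
\[
\Phi(w)(n)=c_n\bigl(\tb_n(w)(\ad_n(w))\bigr).
\]
\end{definition}

The map $\Phi$ is total and computable. The clopen events $\Phi(w)(n)=0$ are independent, and each has measure at most $M_n2^{-M_n}\leq 1/2$. Hence $E$ is an $F_\sigma$ null set, which is the first assertion of Theorem \ref{main}.

\subsection{Branching sets}
A family $\mathcal A\subseteq\Sigma_n$ is \emph{$k$-covering} if every subset of $A_n$ of size at most $k$ is contained in a member of $\mathcal A$. In particular, $0$-covering means nonempty. We have:
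\begin{equation}\label{big}
\text{if $\mathcal A_1\cup\dots\cup\mathcal A_r$ is $rk$-covering, then some $\mathcal A_i$ is $k$-covering.}
\end{equation}
Otherwise each $\mathcal A_i$ fails to cover some set of size at most $k$, and the union of these sets is not covered at all.

In the rest of this section $J$ is a finite linearly ordered set. Each $j\in J$ has a \emph{level} $n(j)\in\omega$, and $\Sigma_j$ stands for $\Sigma_{n(j)}$. For $s\in\prod_{j\in J}\Sigma_j$, let $s|_j$ be the restriction of $s$ to the indices below $j$.

\begin{definition}
For $W\subseteq\prod_{j\in J}\Sigma_j$, $s\in W$ and $j\in J$ put
\[
W(s,j)=\{s'(j):s'\in W\text{ and }s'|_j=s|_j\}.
\]
Given $k:J\to\omega$, we say that $W$ is
\begin{itemize}
\item[--] \emph{$k$-branching} if $W\neq\emptyset$ and every $W(s,j)$ is $k(j)$-covering,
\item[--] \emph{$k$-large} if it has a $k$-branching subset.
\end{itemize}
\end{definition}

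It is essential that the loss in the next lemma does not depend on $|J|$.

\begin{lemma}\label{union}
If $W_1\cup\dots\cup W_r$ is $rk$-large, then some $W_i$ is $k$-large.
\end{lemma}
\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Let $j=\min J$. The values $B\in\Sigma_j$ over which the section of the union is $rk$-large form an $rk(j)$-covering family. By induction, for each such $B$ there is $i$ such that the section of $W_i$ over $B$ is $k$-large. By \eqref{big}, the same $i$ works for a $k(j)$-covering family of values $B$. Then $W_i$ is $k$-large.
\end{proof}

For the next two lemmas fix $m\in\omega$ and omit the subscript $m$ from $A$, $\Lambda$, $c$, $M$, $R$, $d$ and $L$. Put $\varepsilon=2^{-m}/M$, and note that $2^{-d}\varepsilon^{-2}\leq 1/R$. Both lemmas concern the following data:
\begin{itemize}
\item[--] a $k$-branching set $W$ and an index $j_0\in J$ of level $m$,
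\item[--] maps $a:W\to A$ and $v:W\to\Lambda$ such that $a(s)\notin s(j_0)$ for all $s\in W$.
\end{itemize}

\begin{lemma}\label{basic}
Assume $k(j_0)\geq(2R+1)Rd$ and let $k'=\lfloor k/(2R+1)\rfloor$. If $h\in\Lambda^A$ is uniformly random, then with probability at least $1-\varepsilon$ the set
\[
W_h=\{s\in W:h(a(s))=v(s)\}
\]
is $k'$-large.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of $h$ for which $W_h$ is not $k'$-large, and suppose that $\Pr(\mathcal S)>\varepsilon$. With $f$ as in Theorem \ref{Tal}, we get $\Pr(f\geq d)<1/R$. Adding a constant $\lambda\in\Lambda$ to all values of $h$ preserves the uniform distribution, and $|\Lambda|=R$. So there is $h$ with $f(h+\lambda)<d$ for every $\lambda\in\Lambda$.

For each $\lambda$ choose $h'_\lambda,h''_\lambda\in\mathcal S$ witnessing this, and let $Z\subseteq A$ be the union of the $R$ exceptional sets. Then $|Z|\leq Rd\leq k'(j_0)$. If $s\in W$ and $a(s)\notin Z$, take $\lambda$ with $h(a(s))+\lambda=v(s)$. One of $h'_\lambda,h''_\lambda$ then has the value $v(s)$ at $a(s)$. Therefore
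\[
W=\{s\in W:a(s)\in Z\}\cup\bigcup_{\lambda\in\Lambda}\bigl(W_{h'_\lambda}\cup W_{h''_\lambda}\bigr).
\]
The first set on the right is not $k'$-large. Indeed, every $k'$-branching subset of $W$ contains some $s$ with $Z\subseteq s(j_0)$, and for this $s$ we have $a(s)\notin Z$. The other $2R$ sets are not $k'$-large by the definition of $\mathcal S$. This contradicts Lemma \ref{union}.
\end{proof}

We will shrink a forcing condition infinitely many times, so we need a version in which some indices lose nothing. We get it by exposing the random table in several rounds, one for each pattern on these indices. Lemma \ref{universal} lets us merge the rounds.

\begin{lemma}\label{step}
Assume $k(j_0)\geq LRd$. Let $J^*\subseteq J\setminus\{j_0\}$ satisfy $\prod_{j\in J^*}|\Sigma_j|\leq M$, and let $i\in2$. If $u\in\Lambda^A$ is uniformly random, then with probability at least $1-2^{-m}$ there is a nonempty $W'\subseteq W$ such that for all $s\in W'$:
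\begin{itemize}
\item[(a)] $c\bigl(u(a(s))+v(s)\bigr)=i$,
\item[(b)] $W'(s,j)=W(s,j)$ for $j\in J^*$,
\item[(c)] $W'(s,j)$ is $\lfloor k(j)/L\rfloor$-covering for $j\in J\setminus J^*$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_M\in\Lambda^A$ be independent and uniformly random.

\begin{claim}\label{rounds}
With probability at least $1-2^{-m}$ there is a nonempty $W'\subseteq W$ which satisfies (b) and (c), and such that every $s\in W'$ has $v(s)=h_r(a(s))$ for some $r$.
\end{claim}
\begin{proof}
List $\prod_{j\in J^*}\Sigma_j$ as $\ell_1,\dots,\ell_M$, allowing repetitions, and put $k_r=\lfloor k/(2R+1)^r\rfloor$. We try to build nonempty sets $W=W^0\supseteq W^1\supseteq\dots\supseteq W^M$, with $W^r$ depending only on $h_1,\dots,h_r$, such that for $s\in W^r$:
\begin{itemize}
\item[--] $W^r(s,j)=W(s,j)$ for $j\in J^*$,
\item[--] $W^r(s,j)$ is $k_r(j)$-covering for $j\notin J^*$,
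\item[--] if $r\geq1$ and $s$ agrees with $\ell_r$ on $J^*$, then $v(s)=h_r(a(s))$.
\end{itemize}

Suppose $W^{r-1}$ is given. For $j\in J^*$ and $s\in W^{r-1}$ select a \emph{preferred} element of $W^{r-1}(s,j)$, depending only on $s|_j$. Select $\ell_r(j)$ whenever it is available. Let $U$ consist of those $s\in W^{r-1}$ that take the preferred value at every $j\in J^*$. Any initial segment that has followed the preferred values can be continued in the same way. So $U\neq\emptyset$, and $U(s,j)=W^{r-1}(s,j)$ for $s\in U$ and $j\notin J^*$.

We have $k_{r-1}(j_0)\geq(2R+1)Rd$. Apply Lemma \ref{basic} to $U$ and to the function equal to $k_{r-1}$ off $J^*$ and to $0$ on $J^*$. With conditional probability at least $1-\varepsilon$ we obtain a nonempty $U'\subseteq U$ on which $v(s)=h_r(a(s))$, and such that $U'(s,j)$ is $k_r(j)$-covering for $j\notin J^*$.

Say that $s\notin U'$ \emph{leaves $U'$ at $j$} if $j$ is the least index such that no member of $U'$ agrees with $s$ on all indices $\leq j$. Put
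\[
W^r=U'\cup\{s\in W^{r-1}\setminus U':s\text{ leaves $U'$ at an index from }J^*\}.
\]
Let $s\in W^r$. If $j\notin J^*$ and $s|_j=s'|_j$ for some $s'\in U'$, then $W^r(s,j)=U'(s',j)$. In all other cases $W^r(s,j)=W^{r-1}(s,j)$. This gives the first two requirements. If $s$ agrees with $\ell_r$ on $J^*$, then it takes the preferred value at each index of $J^*$, as do all members of $U'$. So it cannot leave $U'$ at such an index, and hence $s\in U'$. This gives the third requirement.

The probability that some round fails is at most $M\varepsilon=2^{-m}$. If none fails, take $W'=W^M$.
\end{proof}

Given $h_1,\dots,h_M$, choose $u(b)$, independently for each $b\in A$, uniformly from the set
\[
\{\lambda\in\Lambda:c(\lambda+h_r(b))=i\text{ for all }r\}.
\]
This set is nonempty by Lemma \ref{universal}. The tuples $(h_1(b),\dots,h_M(b))$ are independent for different $b$, so the values $u(b)$ are independent as well. Adding one element of $\Lambda$ to all entries of such a tuple preserves its distribution and translates the displayed set by that element. Hence the distribution of $u(b)$ is translation invariant. It follows that $u$ is uniformly distributed on $\Lambda^A$. Finally, any set $W'$ provided by Claim \ref{rounds} satisfies (a) for this $u$.
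\end{proof}

\section{Forcing with covering trees}\label{SecForcing}

Our forcing is a variant of a known forcing that makes the ground model reals null without adding unbounded reals (see \cite[Section 7.3]{BJ}). A forcing of the same kind is used in \cite[Section 3]{Cie}. The arguments of this section are standard in nature (compare \cite{Zap} for iterations), and we include them to obtain the exact form that we need.

\subsection{The single step}
For $\mathcal A\subseteq\Sigma_n$ let $\nor(\mathcal A)$ be the largest $e\geq1$ such that $\mathcal A$ is $(D_n)^e$-covering, or $0$ if there is no such $e$. Then $\nor(\mathcal A)\leq\nor(\Sigma_n)=n$. By \eqref{big}, if a family of norm $e\geq2$ is split into two parts, one of them has norm at least $e-1$.

For a tree $T\subseteq\bigcup_n\prod_{i<n}\Sigma_i$ and $t\in T$, put $\suc_T(t)=\{B:t^\frown B\in T\}$ and $\nor_T(t)=\nor(\suc_T(t))$. The subtree of nodes comparable with $t$ is $T|_t$.

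\begin{definition}
The forcing $\QQ$ consists of all nonempty trees $T\subseteq\bigcup_n\prod_{i<n}\Sigma_i$ without terminal nodes such that, for each $e$, all but finitely many $t\in T$ have $\nor_T(t)\geq e$. It is ordered by inclusion. We write $T'\leq_eT$ if $T'\subseteq T$ and $\nor_{T'}(t)\geq e$ for every $t\in T'$ with $\suc_{T'}(t)\neq\suc_T(t)$.
\end{definition}

If $T'\leq_eT$, then the two trees have the same nodes of length at most $e$. It follows that if $T_{e+1}\leq_eT_e$ for all $e$, then $T=\bigcap_eT_e$ is a condition and $T\leq_eT_e$ for all $e$. Together with the next lemma, this shows that $\QQ$ satisfies Axiom A.

\begin{lemma}\label{single}
Let $T\in\QQ$ and $e\in\omega$, and let $\tau$ be a name for an element of the ground model. There are $T'\leq_eT$ and $N\in\omega$ such that $T'|_t$ decides $\tau$ for every $t\in T'$ of length $N$.
\end{lemma}
\begin{proof}
We may assume $e\geq1$. Fix $n$ such that $\nor_T(t)\geq e+1$ whenever $|t|\geq n$. Call such a node $t$ \emph{good} if there is a condition $U\subseteq T|_t$ with the following two properties: all nodes $u\supseteq t$ of $U$ have $\nor_U(u)\geq e$, and $U|_u$ decides $\tau$ for all sufficiently long $u\in U$. Otherwise call $t$ \emph{bad}.

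If the good successors of $t$ form a family of norm at least $e$, the union of their witnesses shows that $t$ is good. So the bad successors of a bad node $t$ form a family of norm at least $\nor_T(t)-1$. Thus a bad node $t$ yields a condition $U\subseteq T|_t$ in which all nodes extending $t$ are bad. Take $U'\leq U$ deciding $\tau$. For a sufficiently long $u\in U'$, the tree $U'|_u$ shows that $u$ is good, a contradiction.

Hence all nodes of length $n$ are good, and the union of their witnesses is the required $T'$.
\end{proof}

The forcing $\QQ$ adds a generic branch $g\in\prod_n\Sigma_n$. By the Borel--Cantelli lemma, the set
\[
N(g)=\{y\in\Cantor:\ad_n(y)\in g(n)\text{ for infinitely many }n\}
\]
is null.

\subsection{Conditions in the iteration}
From now on $\PP_\alpha$ is the countable support iteration of $\QQ$ of length $\alpha$, and $\dot g_\alpha$ names the branch added at coordinate $\alpha$. For a finite set $F$ of coordinates, we say that $q$ \emph{reads $\tau$ from $F$} if there are $N\in\omega$ and a function $\varphi\in V$ such that $q\Vdash\tau=\varphi(\langle\dot g_\alpha|_N:\alpha\in F\rangle)$.

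\begin{lemma}\label{reading}
Let $\delta\leq\omega_2$, $p\in\PP_\delta$ and $e\in\omega$. Let $F\subseteq\delta$ be finite, and let $\tau$ be a $\PP_\delta$-name for an element of $V$. Then some $q\leq_{F,e}p$ reads $\tau$ from $F$.
\end{lemma}
\begin{proof}
We use induction on $|F|$, for all $\delta$ simultaneously. If $F=\emptyset$, decide $\tau$. Otherwise let $\beta=\max F$. Below $p|_{\beta+1}$, fix a $\PP_{\beta+1}$-name $\rho$ for a pair $(r,v)\in V$ such that $r\in\PP_\delta$, $r\leq p$, $r\Vdash\tau=v$, and $r|_{\beta+1}$ is in the generic filter.

Lemma \ref{single}, applied in $V_\beta$, gives names for a tree $T\leq_ep(\beta)$ and for a function $\psi$ on one level of $T$ that lists the decided values of $\rho$. The function $\psi$ is finite and has values in $V$, so it belongs to $V$. By induction some $q_0\leq_{F\cap\beta,e}p|_\beta$ reads $\psi$ from $F\cap\beta$. Then $q_0{}^\frown T$ reads $\rho$ from $F$. In particular, it leaves only finitely many candidates for $r$.

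Let $q|_{\beta+1}=q_0{}^\frown T$. For $\gamma>\beta$, let $q(\gamma)$ name $r(\gamma)$, where $r$ is the candidate selected by the generic filter. The support of $q$ is countable, $q\leq_{F,e}p$, and $q$ forces that $\tau$ is the second entry of $\rho$.
\end{proof}

Let $S\subseteq\omega_2$ be countable. Order $S\times\omega$ lexicographically, declare the level of $(\alpha,n)$ to be $n$, and put $\Omega_S=\prod_{(\alpha,n)\in S\times\omega}\Sigma_n$. Let $\dot g_S$ name the point $(\alpha,n)\mapsto\dot g_\alpha(n)$ of $\Omega_S$.

\begin{definition}
A \emph{system} on $S$ is a sequence $\sigma=\langle\sigma_j:j\in S\times\omega\rangle$ of functions on $\Omega_S$ such that $\sigma_j(s)$ is a nonempty subset of $\Sigma_j$, and $\sigma_j$ depends only on finitely many coordinates, all of them below $j$. Furthermore:
\begin{itemize}
\item[--] $s\in\Omega_S$ is a \emph{branch} of $\sigma$ if $s(j)\in\sigma_j(s)$ for all $j$,
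\item[--] $\sigma'\subseteq\sigma$ means that $\sigma'_j(s)\subseteq\sigma_j(s)$ for all $j$ and $s$,
\item[--] $\sigma$ has \emph{width} $k:S\times\omega\to\omega$ if all values of each $\sigma_j$ are $k(j)$-covering,
\item[--] $\sigma$ is \emph{admissible} if it has a width $k$ such that, for all $\alpha\in S$ and $e\in\omega$, we have $k(\alpha,n)\geq(D_n)^e$ for almost all $n$.
\end{itemize}
\end{definition}

An admissible system defines a condition $p_\sigma\in\PP_{\omega_2}$, trivial outside $S$. For $\alpha\in S$, let $p_\sigma(\alpha)$ name the tree in which the successor set of a node $t$ is the value of $\sigma_{(\alpha,|t|)}$ computed from $\langle\dot g_\beta:\beta\in S\cap\alpha\rangle$ and $t$. Then $p_\sigma$ forces that $\dot g_S$ is a branch of $\sigma$. If $\sigma'\subseteq\sigma$ is admissible too, then $p_{\sigma'}\leq p_\sigma$.

\begin{lemma}\label{systems}
Let $p\in\PP_{\omega_2}$ and let $\dot y$ name an element of $\Cantor$. There are a countable $S\ni0$, an admissible system $\sigma$ on $S$ and a continuous $\eta:\Omega_S\to\Cantor$ such that:
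\begin{itemize}
\item[(i)] $p_\sigma\leq p$ and $p_\sigma\Vdash\dot y=\eta(\dot g_S)$,
\item[(ii)] for each $m$, all but at most $m$ ordinals $\alpha\in S$ have the property that the functions $\sigma_{(\alpha,n)}$, $n<m$, take only singleton values.
\end{itemize}
\end{lemma}
\begin{proof}
With the usual bookkeeping, build a sequence as in Proposition \ref{fusion}, with $p_0=p$ and $0\in F_0$. By finitely many applications of Lemma \ref{reading} at stage $e$, arrange that $p_{e+1}$ reads $\dot y|_e$ from $F_e$. Arrange also that for each $\alpha\in F_e$, the condition $p_{e+1}|_\alpha$ reads the following from $F_e\cap\alpha$:
\begin{itemize}
\item[--] the set of nodes of $p_e(\alpha)$ of length at most $e$,
\item[--] the least $n$ such that all nodes of $p_e(\alpha)$ of length $\geq n$ have norm $\geq e$.
\end{itemize}
Let $q$ be the fusion and let $S=\bigcup_eF_e$. The readings of $\dot y$ give a continuous $\eta$ with $q\Vdash\dot y=\eta(\dot g_S)$.

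For $\alpha\in F_e$ we have $q|_\alpha\Vdash q(\alpha)\leq_ep_e(\alpha)$. So $q|_\alpha$ reads every level of $q(\alpha)$ from a finite subset of $S\cap\alpha$. Moreover, a name that is read has only finitely many possible values. Hence there are numbers $e(\alpha,n)\leq n$ in $V$, tending to infinity with $n$, such that $q|_\alpha$ forces every node of $q(\alpha)$ of length $n$ to have norm at least $e(\alpha,n)$. Enumerate $S$ without repetitions as $\alpha_0,\alpha_1,\dots$, and lower $e(\alpha_i,n)$ to $0$ for $n\leq i$. Put $k(\alpha,n)=(D_n)^{e(\alpha,n)}$ if $e(\alpha,n)>0$, and $k(\alpha,n)=0$ otherwise.

For $j=(\alpha,n)$ and $s\in\Omega_S$, evaluate at $s$ the function reading the nodes of $q(\alpha)$ of length at most $n+1$. In the resulting tree take the successor set of $\langle s(\alpha,i):i<n\rangle$. Let $\sigma_j(s)$ be this set if it is defined and $k(j)$-covering, and let $\sigma_j(s)=\Sigma_n$ otherwise. When $k(j)=0$, keep only the first element of $\sigma_j(s)$ in a fixed ordering of $\Sigma_n$.

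This is an admissible system of width $k$, and it satisfies (ii). By induction on $\alpha$ we get $p_\sigma|_\alpha\leq q|_\alpha$ and $p_\sigma|_\alpha\Vdash p_\sigma(\alpha)\subseteq q(\alpha)$. Thus $p_\sigma\leq q$, which gives (i).
\end{proof}

\section{Every Turing independent set may be null}\label{SecMain}

The next lemma says that the translates of $E_z$ by a non-null set from the ground model cover everything outside the first generic null set.

\begin{lemma}\label{cover}
Let $X\subseteq\Cantor$ be non-null and let $z\in\Cantor$. Then
\[
\Vdash_{\PP_{\omega_2}}\ \Cantor\setminus N(\dot g_0)\subseteq \check X+E_z.
\]
\end{lemma}
\begin{proof}
Suppose that $p$ forces $\ad_n(\dot y)\notin\dot g_0(n)$ for all $n\geq n_0$. It is enough to find $x\in X$ and an extension of $p$ forcing $\Phi(x+\dot y)=^*z$.

Take $S$, $\sigma$ and $\eta$ from Lemma \ref{systems}, and a width $k$ witnessing that $\sigma$ is admissible. We may assume that
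\begin{equation}\label{escape}
\ad_n(\eta(s))\notin s(0,n)\quad\text{for all }s\in\Omega_S\text{ and }n\geq n_0.
\end{equation}
Indeed, wherever this fails we replace the address by the first element of $A_n\setminus s(0,n)$. The modified map is continuous, and $p_\sigma$ still forces $\dot y=\eta(\dot g_S)$.

Fix $m_0\geq n_0$ such that $k(0,m)\geq D_m$ for all $m\geq m_0$, and such that $2^{1-m_0}$ is smaller than the outer measure of $X$. Put
\[
k_m(\alpha,n)=\Bigl\lfloor k(\alpha,n)\Big/\prod_{i<m,\ i\leq n}L_i\Bigr\rfloor.
\]

\begin{claim}\label{shrink}
For all $x\in\Cantor$ outside a set of measure at most $2^{1-m_0}$, there are systems $\sigma=\sigma^{m_0}\supseteq\sigma^{m_0+1}\supseteq\dots$ such that for every $m\geq m_0$:
\begin{enumerate}
\item $\sigma^m$ has width $k_m$,
\item $\sigma^{m+1}_j=\sigma^m_j$ for all $j$ of level less than $m$,
\item $\Phi(x+\eta(s))(m)=z(m)$ for every branch $s$ of $\sigma^{m+1}$.
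\end{enumerate}
\end{claim}
\begin{proof}
Choose $x$ at random, one block at a time. The system $\sigma^m$ will depend only on the blocks $x|_{I_n}$ with $n<m$. Suppose that these blocks and $\sigma^m$ are given, and fix also $\ad_m(x)$.

Let $j_0=(0,m)$. Let $J^*$ be the set of indices $j$ of level less than $m$ for which $\sigma_j$ has a value that is not a singleton. By Lemma \ref{systems}(ii), we have $\prod_{j\in J^*}|\Sigma_j|\leq M_m$.

Choose a finite $J\subseteq S\times\omega$ containing $J^*$, $j_0$, and all coordinates on which $\eta(s)|_{I_m}$ depends. We also require that for $j\in J$, the function $\sigma^m_j$ depends only on coordinates in $J$. Such a finite set exists by K\"onig's lemma, since $S\times\omega$ is well ordered and each $\sigma^m_j$ depends on finitely many smaller indices. Let
\[
W=\Bigl\{s\in\prod_{j\in J}\Sigma_j:s(j)\in\sigma^m_j(s)\text{ for all }j\in J\Bigr\}.
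\]
Then $W(s,j)=\sigma^m_j(s)$, so $W$ is $k_m$-branching. Also $k_m(j_0)\geq L_mR_md_m$, by the definition of $D_m$.

For $s\in W$ and $b\in A_m$ put
\[
a(s)=\ad_m(\eta(s)),\qquad v(s)=\tb_m(\eta(s))\bigl(\ad_m(x)+a(s)\bigr),
\]
\[
u(b)=\tb_m(x)\bigl(\ad_m(x)+b\bigr).
\]
The maps $a$ and $v$ are well defined by the choice of $J$, and they do not depend on $\tb_m(x)$. The table $u$ is uniformly random. By \eqref{escape} we have $a(s)\notin s(j_0)$. By the definition of $\Phi$,
\[
\Phi(x+\eta(s))(m)=c_m\bigl(u(a(s))+v(s)\bigr).
\]
So Lemma \ref{step} applies with $i=z(m)$. With conditional probability at least $1-2^{-m}$ it gives a set $W'\subseteq W$.

Define $\sigma^{m+1}$ as follows. If $j\in J$ and some $s'\in W'$ agrees with $s$ on the indices of $J$ below $j$, let $\sigma^{m+1}_j(s)=W'(s',j)$. In all other cases let $\sigma^{m+1}_j(s)=\sigma^m_j(s)$. Then $\sigma^{m+1}\subseteq\sigma^m$.

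Every branch of $\sigma^{m+1}$ restricts to an element of $W'$, so (3) follows from Lemma \ref{step}(a). Requirement (2) follows from Lemma \ref{step}(b) for $j\in J^*$. For the other indices of level less than $m$ it holds because their values are singletons. Finally, (2) and Lemma \ref{step}(c) show that $\sigma^{m+1}$ has width $k_{m+1}$.

The probability that some stage fails is at most $\sum_{m\geq m_0}2^{-m}=2^{1-m_0}$.
\end{proof}

By the choice of $m_0$, the conclusion of Claim \ref{shrink} holds for some $x\in X$. By (2), for each $j$ the functions $\sigma^m_j$ are eventually equal. Their eventual values form a system $\sigma^\infty$ contained in every $\sigma^m$. By (1) it has width $\lfloor k(\alpha,n)/D_n\rfloor$, so it is admissible.

Now $p_{\sigma^\infty}\leq p_\sigma\leq p$, and $p_{\sigma^\infty}$ forces that $\dot g_S$ is a branch of every $\sigma^m$. Each instance of (3) was verified on a finite set of coordinates, so it remains true in the extension. Hence $p_{\sigma^\infty}$ forces $\Phi(x+\dot y)(m)=z(m)$ for all $m\geq m_0$.
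\end{proof}

A reflection argument now gives the main result.

\begin{proof}[Proof of Theorem \ref{main}]
We have already seen that $\Phi$ is computable and $E\in\E$. Let $V$ satisfy CH. We show that $(*)$ holds in $V_{\omega_2}$. In that model, let $X\subseteq\Cantor$ be non-null and let $z\in\Cantor$.

For $\beta<\omega_2$, only $\omega_1$ Borel null sets are coded in $V_\beta$. By Proposition \ref{iteration}(1) and (2), there is $\gamma(\beta)<\omega_2$ such that none of them contains $X\cap V_{\gamma(\beta)}$. By Proposition \ref{iteration}(4), there is $\alpha<\omega_2$ of cofinality $\omega_1$, closed under $\gamma$, such that $z\in V_\alpha$ and $X\cap V_\alpha\in V_\alpha$. Every Borel null set coded in $V_\alpha$ is coded in some $V_\beta$ with $\beta<\alpha$. Therefore $X\cap V_\alpha$ is non-null in $V_\alpha$.

By Proposition \ref{iteration}(3), we can apply Lemma \ref{cover} with $V_\alpha$ as the ground model. In $V_{\omega_2}$ we obtain
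\[
\Cantor\setminus N(g_\alpha)\subseteq(X\cap V_\alpha)+E_z\subseteq X+E_z.
\]
Since $N(g_\alpha)$ is null, $X+E_z$ has full measure.
\end{proof}

Recall that a \emph{Turing ideal} is a set of reals closed under joins and closed downwards under $\leq_T$.

\begin{corollary}\label{consequences}
Assume $(*)$, and let $X,Y\subseteq\Cantor$ be non-null. Then:
\begin{enumerate}
\item for every $z\in\Cantor$ there are $x\in X$ and $y\in Y$ with $\Phi(x+y)=^*z$; in particular, $z$ is truth-table reducible to $x\oplus y$;
\item $X$ contains distinct $x,y,z$ with $z\leq_Tx\oplus y$;
\item the Turing ideal generated by $X$ is $\Cantor$;
\item $X+Y+E=\Cantor$.
\end{enumerate}
\end{corollary}
\begin{proof}
The non-null set $Y$ meets the full measure set $X+E_z$, which gives (1). For (2), pick a noncomputable $z\in X$ and apply (1) with both sets equal to $X\setminus\{z\}$. The resulting $x$ and $y$ are distinct, because $\Phi(\mathbf 0)$ is computable. Item (3) follows from (1) with $Y=X$. For (4), note that every translate of $Y$ meets $X+E$.
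\end{proof}

Thus under $(*)$ every proper Turing ideal is null, and the set $E\in\E$ meets every coset of every non-null subgroup of $\Cantor$. We can now settle Question \ref{KSq}.

\begin{theorem}
If ZFC is consistent, then the existence of a non-null Turing independent set is independent of ZFC. The same holds for $n$-Turing independent sets, for each $n\geq2$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Corollary \ref{consequences}(2), it is consistent that all $2$-Turing independent sets are null.

For completeness we recall the known construction in the other direction. Assume CH. By the relativized form of a theorem of Sacks \cite{Sacks}, the set $\{y:z\leq_Tw\oplus y\}$ is null whenever $z\not\leq_Tw$. Also, each real computes only countably many reals. So a countable Turing independent set stays independent after adding almost any real. A recursion of length $\omega_1$ then gives a Turing independent set that meets every closed set of positive measure.
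\end{proof}

Our model satisfies $\cc=\omega_2$, a restriction that comes from the use of countable supports. By Corollary \ref{consequences}(1), the statement $(*)$ also implies that every non-null set has size $\cc$, that is, $\non(\Null)=\cc$. The proof leaves the following open.

\begin{question}
Is $(*)$ consistent with $\cc>\omega_2$?
\end{question}

\begin{question}
Does $\non(\Null)<\cc$ imply that there is a non-null Turing independent set?
\end{question}

\end{document}
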